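\documentclass{article}
\usepackage[numbers,square]{natbib}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\Cov}{\mathop{\mathrm{Cov}}\nolimits}
\newcommand{\essinf}{\mathop{\mathrm{essinf}}\nolimits}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Invariance Principles for Associated and\\ Max--Infinitely Divisible Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a stationary, square integrable, associated random field on $\Z^d$ satisfies Donsker's invariance principle iff its covariances are summable. This answers a question of Newman from 1984. Under the same condition alone, we prove Strassen's almost sure invariance principle, and hence the law of the iterated logarithm. For max--infinitely divisible fields, the criterion becomes the summability of the dependence function.
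\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}
Once a stationary process is known to be ergodic, one wants to know how its ergodic averages fluctuate, and one would like to decide this from the two--dimensional distributions. For functions of a Gaussian field, summability of the covariances yields the central limit theorem~\cite{breuer_major}. For max--infinitely divisible (max--i.d.)\ processes, Kabluchko and Schlather~\cite{ks} characterized ergodicity and mixing by a bivariate dependence function. Their argument rests on the fact that these processes are \textit{associated}. A family of random variables has this property if any two bounded, coordinatewise nondecreasing functions of finitely many of its members are nonnegatively correlated. Other examples are ferromagnetic spin systems and increasing functions of independent variables.

Let $\{Y(t),t\in\Z^d\}$ be a (strictly) stationary associated field with $\E Y(0)^2<\infty$. Newman~\cite{newman80} proved the central limit theorem for $Y$ under the \textit{finite susceptibility} condition
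\begin{equation}\label{eq:susc}
\sigma^2:=\sum_{t\in\Z^d}\Cov(Y(0),Y(t))<\infty.
\end{equation}
Newman and Wright obtained the functional version for $d=1$ in~\cite{nw81} and for $d=2$ in~\cite{nw82}, using inequalities of martingale type. The case $d\geq 3$ was posed as a problem in~\cite{newman84}. Bulinski and Keane~\cite{bulinski_keane} settled it for fields which have a moment of order greater than $2$ and for which the tails of the series~\eqref{eq:susc} decay polynomially; see also~\cite{bulinski_shashkin}. Laws of the iterated logarithm and almost sure invariance principles were proved in~\cite{dabrowski,yu,balan,li_wang}, among others. These results require more than two moments, or a rate of convergence in~\eqref{eq:susc}, or both, even for $d=1$. (In return, \cite{yu,balan} give smaller error terms than we do.) One obstacle to removing such assumptions is that under~\eqref{eq:susc} the normalized sums need not be bounded in any $L^p$ with $p>2$, even if $Y$ is bounded~\cite{birkel}.

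We show here that~\eqref{eq:susc} alone suffices for both invariance principles, in every dimension. A \textit{box} is a product of $d$ finite, possibly empty, intervals of integers. For a stationary square integrable field $Y$ and a finite set $B\subset\Z^d$ we put
$$
S(B)=\sum_{t\in B}(Y(t)-\E Y(t)),\qquad C_N=\{1,\ldots,N\}^d.
$$
Let $W_N$ be the random continuous function on $[0,1]^d$ which equals $N^{-d/2}S(\prod_i\{1,\ldots,n_i\})$ at the points $(n_1,\ldots,n_d)/N$, $0\leq n_i\leq N$, and is interpolated multilinearly in between. We say that $Y$ satisfies the \textit{weak invariance principle} if $W_N$ converges in law in $C([0,1]^d)$ to a constant multiple of the Brownian sheet $W$.

\begin{theorem}\label{theo:weak}
Let $\{Y(t),t\in\Z^d\}$ be a stationary associated field with $\E Y(0)^2<\infty$. The following are equivalent:
\begin{enumerate}
\item\label{p:w1} Condition~\eqref{eq:susc} holds.
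\item\label{p:w2} $Y$ satisfies the weak invariance principle.
\item\label{p:w3} The sequence $N^{-d/2}S(C_N)$ is tight.
\end{enumerate}
In this case, the limit of $W_N$ is $\sigma W$.
\end{theorem}

\begin{theorem}\label{theo:strong}
Let $\{Y(t),t\in\Z^d\}$ be a stationary associated field with $\E Y(0)^2<\infty$ which satisfies~\eqref{eq:susc}. On an extension of the probability space there are independent standard normal variables $Z(t)$, $t\in\N^d$, such that almost surely
\begin{equation}\label{eq:strong}
\max_{B\subset C_N}\Big|S(B)-\sigma\sum_{t\in B}Z(t)\Big|=o\big(\sqrt{N^d\log\log N}\big),\qquad N\to\infty,
\end{equation}
where the maximum is over boxes. In particular,
$$
\limsup_{N\to\infty}\frac{S(C_N)}{\sqrt{2N^d\log\log N}}=\sigma\quad\text{a.s.}
$$
\end{theorem}

We call~\eqref{eq:strong} the \textit{strong invariance principle}. For independent variables and $d=1$ it is Strassen's theorem~\cite{strassen}, and already in that case the error term cannot be improved~\cite{major}. To our knowledge, Theorem~\ref{theo:strong} is new also for $d=1$.

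Now let $\{X(t),t\in\Z^d\}$ be a stationary max--i.d.\ field. This means that for each $n$, $X$ has the law of the pointwise maximum of $n$ independent identically distributed fields. Put $l=\essinf X(0)$. The dependence function of~\cite{ks} is
$$
\tau_a(t)=\log\P[X(0)\leq a,X(t)\leq a]-2\log\P[X(0)\leq a],\qquad a>l.
$$
It was shown there, for $d=1$, that $X$ is mixing iff every $\tau_a$ tends to $0$, and ergodic iff this holds in the Ces\`aro sense. Our next theorem identifies what summability of $\tau_a$ means. By a \textit{bounded local functional} of $X$ we mean a field $G(t)=g(X(t+s),s\in T)$, where $T\subset\Z^d$ is finite and $g$ is a bounded Borel function.

\begin{theorem}\label{theo:maxid}
Let $\{X(t),t\in\Z^d\}$ be a stationary max--i.d.\ field and let $a>l$. The following are equivalent:
\begin{enumerate}
\item\label{p:m1} $\sum_{t\in\Z^d}\tau_a(t)<\infty$.
\item\label{p:m2} Every bounded local functional of $\max(X,a)$ satisfies the weak invariance principle.
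\item\label{p:m3} The sequence $N^{-d/2}\sum_{t\in C_N}(1_{\{X(t)>a\}}-\P[X(0)>a])$ is tight.
\end{enumerate}
If these conditions hold and $g$ is nondecreasing, then the functional in Condition~\ref{p:m2} also satisfies the strong invariance principle.
\end{theorem}

Central limit theorems for general functionals of max--i.d.\ and max--stable fields were derived in~\cite{dombry_eyiminko,koch_etal} from strong mixing estimates, assuming polynomial decay of the dependence function. For excursion volumes, see~\cite{spodarev}.

Section~\ref{sec:proof} contains the proofs of the three theorems. In Section~\ref{sec:examples} we remove the threshold $a$ in the max--stable case and work out the criterion for the examples considered in~\cite{ks}.

\section{Proof of Theorems~\ref{theo:weak}, \ref{theo:strong} and~\ref{theo:maxid}}\label{sec:proof}
\subsection{Notation}
Unless stated otherwise, $Y$ is stationary, associated, square integrable and centered. We write $\rho(t)=\Cov(Y(0),Y(t))\geq0$. The field $-Y$ is associated too, and so is any family of nondecreasing functions of $Y$; see~\cite{bulinski_shashkin} for such elementary facts.

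We have $\Var S(B)\leq\sigma^2|B|$ for all finite $B$, and $\Var S(B)/|B|\to\sigma^2\in[0,\infty]$ as all sides of the box $B$ tend to infinity. We use Newman's central limit theorem~\cite{newman80} in the following form: under~\eqref{eq:susc}, the finite--dimensional distributions of $W_N$ converge to those of $\sigma W$.

Let $\xi,\xi_1,\ldots,\xi_n$ be associated and square integrable, and let $g_0$ and $g$ be Lipschitz with constant $c$ in each variable. Then
\begin{equation}\label{eq:cov}
|\Cov(g_0(\xi),g(\xi_1,\ldots,\xi_n))|\leq c^2\sum_{i=1}^n\Cov(\xi,\xi_i),
\end{equation}
because $c\xi\pm g_0$ and $c\sum_i\xi_i\pm g$ are nondecreasing functions; see~\cite{newman84}.

For a box $B$ define
$$
M(B)=\max_{B'\subset B}S(B'),\qquad M^*(B)=\max_{B'\subset B}|S(B')|,
$$
where $B'$ runs over boxes. Thus $M(B)\geq 0$, and $M^*(B)$ is the larger of the two values of $M(B)$ for $Y$ and for $-Y$.

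Suppose that each side of $B$ is partitioned into intervals. Products of these intervals are called \textit{cells}. Replacing only the $i$--th side of $B$ by one of its intervals gives an \textit{$i$--slab}. Every subinterval of a side consists of whole intervals of the partition and at most two end pieces. Removing the end pieces in one direction after another, we obtain the following decomposition.
\begin{quote}
(D) Every box $B'\subset B$ is the disjoint union of some cells and, for each $i$, at most two boxes each of which lies in an $i$--slab. The latter are not needed if the $i$--th side is partitioned into single points.
\end{quote}

Our first lemma is the well--known convex ordering of positively dependent sums, see e.g.~\cite{denuit_etal}, with an explicit remainder.
\begin{lemma}\label{lem:replace}
Let $U,V$ be associated and square integrable, and let $V'$ be a copy of $V$ independent of $U$. Then
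$$
h(y):=\E(U+V-y)^+-\E(U+V'-y)^+\geq0,\qquad \int_\R h(y)dy=\Cov(U,V).
$$
Let $f(z)=\int(z-y)^+p(y)dy$, where $p$ is a probability density with finite mean, and let $R$ be integrable and independent of $(U,V,V')$. Then
\begin{equation}\label{eq:replace}
\E f(R+U+V)-\E f(R+U+V')=\int_\R\E p(R+y)\,h(y)dy.
\end{equation}
\end{lemma}
\begin{proof}
Since $(u+v-y)^+=\int 1_{\{u>x,\,v>y-x\}}dx$, we have
$$
h(y)=\int_\R\Cov(1_{\{U>x\}},1_{\{V>y-x\}})dx\geq0.
$$
The value of $\int h$ follows from Hoeffding's covariance formula. For~\eqref{eq:replace}, write $f(r+z)=\int(z-y)^+p(r+y)dy$ and use Fubini's theorem.
\end{proof}

Let $B$ be a disjoint union of $n$ translates of a set $A$, and let $\Sigma$ be a sum of $n$ independent copies of $S(A)$. Splitting off one translate at a time and using $h\geq0$, we get
\begin{equation}\label{eq:convex}
\E(S(B)-x)^+\geq\E(\Sigma-x)^+,\qquad x\in\R.
\end{equation}

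\subsection{Basic lemmas}
Association controls the fluctuations of $M(B)$ around its mean. We will see that this in turn controls the mean.
\begin{lemma}\label{lem:dom}
For every box $B$ and every $x\in\R$,
$$
\Var M(B)\leq\Var S(B),\qquad \E(M(B)-\E M(B)-x)^+\leq\E(S(B)-x)^+.
$$
\end{lemma}
\begin{proof}
Write $M=M(B)$ and $S=S(B)$. Both $M$ and $S-M=\min_{B'}S(B\backslash B')$ are nondecreasing functions of $Y$. Hence $\Cov(M,S-M)\geq0$, which gives the first inequality. With $A=\{M-\E M>x\}$, we have
$$
\E(S-x)^+\geq\E[(S-x)1_A]=\E(M-\E M-x)^++\Cov(S-M,1_A),
$$
and the last term is nonnegative.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y$ be any centered square integrable field on $\Z^d$, not necessarily stationary or associated. Suppose that $\Var S(B)\leq v|B|$ and $\Var M(B)\leq v|B|$ for all boxes $B$. Then there is a constant $c_d$, depending only on $d$, such that for all boxes $B$,
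$$
\E M(B)\leq c_d\sqrt{v|B|},\qquad \E M(B)^2\leq(c_d^2+1)v|B|.
$$
\end{lemma}
\begin{remark}
By Lemma~\ref{lem:dom}, this applies with $v=\sigma^2$ under~\eqref{eq:susc}. The monotonicity of the difference between a sum and its maximal partial sum was already exploited in~\cite{nw81,nw82}. Bounding an expected supremum through the concentration of the suprema over smaller pieces is a familiar step in chaining arguments for Gaussian processes.
\end{remark}
\begin{proof}[Proof of Lemma~\ref{lem:max}]
It suffices to prove the first inequality. Put $K=32d^2$ and $c_d=2K^{d/2}+4d$. We use induction on $|B|$. Partition each side of $B$ of length at most $K$ into single points, and each side of length $n>K$ into $K$ intervals of length at most $2n/K$. Let $I$ be the set of directions of the second kind. For $i\in I$, denote the $i$--slabs by $A_{i1},\ldots,A_{iK}$. By~(D),
\begin{equation}\label{eq:split}
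M(B)\leq\sum_{Q\text{ cell}}|S(Q)|+2\sum_{i\in I}\max_{j\leq K}M(A_{ij}).
\end{equation}
There are at most $K^d$ cells. By the Cauchy--Schwarz inequality, the first sum has expectation at most $K^{d/2}\sqrt{v|B|}$. This settles the case $I=\emptyset$ and starts the induction.

For $i\in I$ we have $|A_{ij}|\leq2|B|/K<|B|$ and $\sum_j|A_{ij}|=|B|$. By the induction hypothesis and the assumption on the variances,
\begin{align*}
\E\max_jM(A_{ij})&\leq\max_j\E M(A_{ij})+\Big(\sum_j\Var M(A_{ij})\Big)^{1/2}\\
&\leq\big(c_d\sqrt{2/K}+1\big)\sqrt{v|B|}.
\end{align*}
Since $2d\sqrt{2/K}=1/2$, it follows from~\eqref{eq:split} that
$$
\E M(B)\leq(K^{d/2}+2d+c_d/2)\sqrt{v|B|}=c_d\sqrt{v|B|}.\qedhere
$$
\end{proof}

The next two lemmas concern deviations on the scale of the iterated logarithm. Put
$$
L(n)=\log\log(n+e^e)\geq1,\qquad b(n)=\sqrt{nL(n)}.
$$
A \textit{doubling sequence} $B_0,B_1,\ldots$ is obtained from a nonempty box $B_0$ by doubling one side at each step, the directions being taken in cyclic order. Thus $B_{k+1}$ consists of two translates of $B_k$, and the sides of $B_{dk}$ are $2^k$ times those of $B_0$. Given such a sequence, we write $n_k=|B_k|$, $L_k=L(n_k)$, $b_k=b(n_k)$ and $S_k=S(B_k)$.

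\begin{lemma}\label{lem:upper}
Let $\sigma=1$ and $0<\kappa<x$. For every doubling sequence there is a summable sequence $e_k\geq0$ such that
$$
b_k^{-1}\E(S_k-xb_k)^+\leq e^{-\kappa^2L_k/2}+e_k.
$$
In particular, taking $x=2$ and $\kappa=3/2$, we have
\begin{equation}\label{eq:two}
\sum_kb_k^{-1}\E(S_k-2b_k)^+<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Put $\delta=(x-\kappa)/3$. Let $U_j,V_j$ be the sums over the two halves of $B_{j+1}$. Let $V_j'$ and $h_j$ be as in Lemma~\ref{lem:replace}, and put $\gamma_j=\int h_j=\Cov(U_j,V_j)$. Then
$$
\frac{2\gamma_j}{n_{j+1}}=\frac{\Var S_{j+1}}{n_{j+1}}-\frac{\Var S_j}{n_j},
$$
so that $\sum_j\gamma_j/n_{j+1}<\infty$. Choose $j_0$ so large that the measure
$$
\nu(dy)=\sum_{j\geq j_0}\frac{h_j(y)}{n_{j+1}}\,dy
$$
has total mass at most $\delta/(9\kappa)$, and that $\P[U_j+V_j'\geq0]\geq1/3$ for all $j\geq j_0$. The latter is possible by the central limit theorem. The point of the proof is that the errors at all scales $k$ are charged to this single finite measure $\nu$. Below, $C$ denotes constants which do not depend on $k$.

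Fix $k>j_0$ and put
$$
\theta=\theta_k=\frac{\kappa L_k}{b_k}=\frac{\kappa b_k}{n_k},\qquad f(z)=\frac1\theta\log(1+e^{\theta z}).
$$
The function $f$ is convex, $0\leq f'\leq1$, and
\begin{equation}\label{eq:f}
z^+\leq f(z)\leq\theta^{-1}e^{\theta z},\qquad f''(z+y)\leq e\theta f'(z)\quad\text{for }y\leq1/\theta.
\end{equation}
It has the form required in Lemma~\ref{lem:replace}, with $p=f''$. This is the density of a logistic variable $\Lambda$ with $\E|\Lambda|\leq2/\theta$.

Let $\Sigma$ be a sum of $n_k/n_{j_0}$ independent copies of $S_{j_0}$. We pass from $\Sigma$ to $S_k$ in steps. A step of level $j$, where $j_0\leq j<k$, replaces two independent copies of $S_j$ by one copy of $S_{j+1}$. There are $n_k/n_{j+1}$ steps of level $j$. Such a step changes $H=R+U_j+V_j'$ into $\tilde H=R+U_j+V_j$, where the sum $R$ of the remaining terms is centered, independent of $(U_j,V_j,V_j')$, and has variance at most $n_k$.

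Let $s\in\R$. We apply~\eqref{eq:replace} to $R-s$ and split the integral at $y=1/\theta$. By~\eqref{eq:f} and the choice of $j_0$, the part $y\leq1/\theta$ is at most
$$
e\theta\gamma_j\E f'(R-s)\leq9\theta\gamma_j\E f'(H-s).
$$
By convexity, this can be absorbed in a shift of the argument:
\begin{equation}\label{eq:step}
\E f(\tilde H-s)\leq\E f(H-s+9\theta\gamma_j)+\int_{1/\theta}^\infty\E f''(R+y-s)\,h_j(y)dy.
\end{equation}
The shifts of all steps add up to at most $9\theta n_k\nu(\R)\leq\delta b_k$. Applying~\eqref{eq:step} to the steps in reverse order, we obtain
\begin{equation}\label{eq:chain}
\E f(S_k-s)\leq\E f(\Sigma-s+\delta b_k)+\sum_i\int_{1/\theta}^\infty\E f''(R_i+y-s+w_i)\,h_{j(i)}(y)dy.
\end{equation}
Here $i$ runs over the steps, $j(i)$ is the level of step $i$, and the numbers $w_i\geq0$ do not depend on $s$.

We average~\eqref{eq:chain} over $s\in[(x-\delta)b_k,xb_k]$. Taking $\Lambda$ independent of $R_i$, we have for $y>0$, by Markov's inequality,
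$$
\int_{-\infty}^{xb_k}\E f''(R_i+y-s+w_i)ds\leq\P[y\leq xb_k+|R_i|+|\Lambda|]\leq\frac{Cb_k}{y}.
$$
Since $n_k/b_k=\kappa/\theta$ and $x-2\delta=\kappa+\delta$, it follows that
\begin{equation}\label{eq:averaged}
\frac{\E(S_k-xb_k)^+}{b_k}\leq\frac{\E f(\Sigma-(\kappa+\delta)b_k)}{b_k}+C\int_{\{\theta y>1\}}\frac{\nu(dy)}{\theta y}.
\end{equation}

The first term on the right--hand side involves only independent variables, and we treat it by the usual truncation; compare~\cite{deacosta}. Choose $\eps>0$ with $(e^\eps-1)\kappa\leq2\delta$. Split each summand $\zeta$ of $\Sigma$ into $\zeta1_{\{\theta\zeta\leq\eps\}}$ and $\zeta1_{\{\theta\zeta>\eps\}}$, and write $\Sigma=\Sigma'+\Sigma''$ accordingly. The summands of $\Sigma'$ have nonpositive mean, and $e^z\leq1+z+e^\eps z^2/2$ for $z\leq\eps$. Hence
$$
\E e^{\theta(\Sigma'-(\kappa+\delta)b_k)}\leq\exp\big(e^\eps\kappa^2L_k/2-\kappa(\kappa+\delta)L_k\big)\leq e^{-\kappa^2L_k/2}.
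$$
Using $f'\leq1$ and~\eqref{eq:f}, we get
\begin{equation}\label{eq:iid}
\frac{\E f(\Sigma-(\kappa+\delta)b_k)}{b_k}\leq\frac{e^{-\kappa^2L_k/2}}{\kappa L_k}+C\,\E\Big[\zeta^2\,\frac{1_{\{\theta\zeta>\eps\}}}{\theta\zeta}\Big].
\end{equation}

Finally, $\theta_{k+1}/\theta_k\to2^{-1/2}$. Therefore, for every $c>0$, the sum $\sum_k1_{\{\theta_ky>c\}}/(\theta_ky)$ is bounded uniformly in $y>0$. Since $\nu(\R)<\infty$ and $\E\zeta^2<\infty$, the last terms in~\eqref{eq:averaged} and~\eqref{eq:iid} are summable in $k$. As $\kappa L_k\geq1$ for large $k$, the lemma follows.
\end{proof}

Two random variables are \textit{quantile coupled} if they are nondecreasing functions of the same uniform variable.
\begin{lemma}\label{lem:quantile}
Let $\sigma=1$ and consider a doubling sequence. Let $\Gamma_k$ be centered normal with variance $n_k$ and quantile coupled with $S_k$. Then for every $\eps>0$,
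$$
\sum_k\P[|S_k-\Gamma_k|>\eps b_k]<\infty.
$$
\end{lemma}
\begin{proof}
For $x>0$ we have $\P[\Gamma_k>xb_k]=\exp(-(1+o(1))x^2L_k/2)$. Let $0<x<y$. We claim that for some summable sequence $e_k$,
\begin{align}
\P[S_k>yb_k]&\leq\P[\Gamma_k>xb_k]+e_k,\label{eq:tail1}\\
\P[\Gamma_k>yb_k]&\leq\P[S_k>xb_k]+e_k.\label{eq:tail2}
\end{align}
Fix $z\in(x,y)$. The left--hand side of~\eqref{eq:tail1} is at most $\E(S_k-zb_k)^+/((y-z)b_k)$. So~\eqref{eq:tail1} follows from Lemma~\ref{lem:upper} with $\kappa\in(x,z)$.

To prove~\eqref{eq:tail2}, choose $j$ such that $v:=\Var S_j/n_j>z^2/y^2$. Let $\Sigma_k$ be a sum of $n_k/n_j$ independent copies of $S_j$. The lower bound for moderate deviations of i.i.d.\ sums, which needs only a finite variance~\cite{deacosta}, states that
$$
\liminf_{k\to\infty}L_k^{-1}\log\P[\Sigma_k>zb_k]\geq-z^2/(2v).
$$
Thus $\P[\Gamma_k>yb_k]=o(\P[\Sigma_k>zb_k])$. On the other hand, by~\eqref{eq:convex},
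\begin{align*}
(z-x)\P[\Sigma_k>zb_k]&\leq b_k^{-1}\E(S_k-xb_k)^+\\
&\leq2\P[S_k>xb_k]+b_k^{-1}\E(S_k-2b_k)^+.
\end{align*}
Together with~\eqref{eq:two}, this gives~\eqref{eq:tail2}.

Under the quantile coupling, any two events of the form $\{S_k>u\}$ and $\{\Gamma_k>u'\}$ are nested. Hence the events
$$
\{S_k>yb_k,\ \Gamma_k\leq xb_k\},\qquad\{\Gamma_k>yb_k,\ S_k\leq xb_k\}
$$
have summable probabilities. The same holds with $(-S_k,-\Gamma_k)$ in place of $(S_k,\Gamma_k)$. If $|\Gamma_k|\leq2b_k$ and $|S_k-\Gamma_k|>\eps b_k$, then one of these events occurs for two consecutive multiples $x<y$ of $\eps/5$ in $(0,2+\eps]$. There are finitely many such pairs, and $\sum_k\P[|\Gamma_k|>2b_k]<\infty$.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{theo:weak}]
We begin with \ref{p:w1}$\Rightarrow$\ref{p:w2}. By Newman's central limit theorem, only tightness has to be shown. Fix $K\in\N$ and put $h=\lceil N/K\rceil$. In each direction, cover $C_N$ by $K$ adjacent boxes which have thickness $h$ in that direction and whose other sides are those of $C_N$. Let $\mathcal A$ be the family of these $dK$ boxes.

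The value $W_N(u)$ is the average of $W_N(\lfloor Nu+z\rfloor/N)$ over $z\in[0,1)^d$. Changing one coordinate at a time, and noting that an interval of length at most $h$ meets at most two of the covering intervals, we obtain
\begin{equation}\label{eq:modulus}
\sup_{\|u-u'\|_\infty\leq1/K}|W_N(u)-W_N(u')|\leq2dN^{-d/2}\max_{A\in\mathcal A}M^*(A).
\end{equation}
Let $\eps>0$, and let $K$ be so large that $c_d\sigma K^{-1/2}<\eps$. By Lemmas~\ref{lem:dom} and~\ref{lem:max}, for large $N$ and $A\in\mathcal A$ we have $\E M(A)\leq\eps N^{d/2}$, and therefore
$$
\P[M(A)>3\eps N^{d/2}]\leq\eps^{-1}\E(N^{-d/2}S(A)-\eps)^+.
$$
The variables $N^{-d/2}S(A)$ are bounded in $L^2$ and converge in law to $\sigma K^{-1/2}Z$, where $Z$ is standard normal. Applying the same argument to $-Y$, we get
$$
\limsup_{N\to\infty}\P\Big[\max_{A\in\mathcal A}M^*(A)>3\eps N^{d/2}\Big]\leq\frac{2dK}{\eps}\E(\sigma K^{-1/2}Z-\eps)^+.
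$$
The right--hand side tends to $0$ as $K\to\infty$. Since $W_N(0)=0$, tightness follows from~\eqref{eq:modulus}.

The implication \ref{p:w2}$\Rightarrow$\ref{p:w3} is clear. To prove \ref{p:w3}$\Rightarrow$\ref{p:w1}, write now $S_k=S(C_{2^k})$ and $n_k=2^{dk}$. Put $\eta=2^{-d-2}$, and choose $c$ such that $\P[|S_k|>c\sqrt{n_k}]\leq\eta$ for all $k$. Fix $j$. For $k\geq j$ let
$$
U_k=\sum_Q(S(Q)-c\sqrt{n_j})^+,
$$
where $Q$ runs over the cubes of side $2^j$ which tile $C_{2^k}$. Both $U_k$ and $V_k=S_k-U_k$ are nondecreasing functions of $Y$. Let $-\mu_k$ be a median of $V_k$. By association, for $x\geq0$,
$$
\tfrac12\P[U_k>\mu_k+x]\leq\P[U_k>\mu_k+x,\ V_k\geq-\mu_k]\leq\P[S_k>x].
$$
Treating the lower tail in the same way, we obtain
\begin{equation}\label{eq:median}
\P[|U_k-\mu_k|>x]\leq2\P[|S_k|>x].
\end{equation}
Since $\P[U_j=0]\geq1-\eta>2\eta$, we have $|\mu_j|\leq c\sqrt{n_j}$. Further, $U_{k+1}$ is a sum of $2^d$ variables distributed as $U_k$, and $2\eta(2^d+1)<1$. Hence~\eqref{eq:median} forces
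$$
|\mu_{k+1}-2^d\mu_k|\leq c\sqrt{n_{k+1}}+2^dc\sqrt{n_k}.
$$
Dividing by $n_{k+1}$ and summing, we get $|\mu_k|/n_k\leq8c/\sqrt{n_j}$ for all $k\geq j$.

The variables $(U_k-\mu_k)/n_k$ are bounded in $L^2$, and they tend to $0$ in probability by~\eqref{eq:median} and tightness. So their means tend to $0$. As $\E U_k/n_k=\E U_j/n_j$, we conclude that $\E U_j\leq8c\sqrt{n_j}$. Thus $\E S_j^+\leq9c\sqrt{n_j}$ for every $j$. By~\eqref{eq:convex} and the central limit theorem for independent variables,
$$
9c\geq\liminf_{k\to\infty}\frac{\E S_k^+}{\sqrt{n_k}}\geq\Big(\frac{\Var S_j}{2\pi n_j}\Big)^{1/2}.
$$
Letting $j\to\infty$ gives $\sigma^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:strong}]
If $\sigma=0$, then $Y=0$. So let $\sigma=1$. As in~\cite{berkes_philipp,yu}, we first make block sums independent and then make them Gaussian.

\textit{Step 1: choice of the blocks.} For $k\geq0$ put $D_k=C_{2^{k+1}}\backslash C_{2^k}$ and $\beta_k=b(2^{dk})\geq2^{dk/2}$. For $0\leq m\leq k$, tile $D_k$ by dyadic cubes of side $2^{k-m}$, and let $Q(t)$ be the cube containing $t\in D_k$. For such a cube $Q$, let $\Gamma(Q)$ be centered normal with variance $|Q|$ and quantile coupled with $S(Q)$. Define
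\begin{align*}
p_k(m)&=\P[|S(Q)|>3\beta_k]+\P[|S(Q)-\Gamma(Q)|>4^{-dm}\beta_k],\\
q_k(m)&=\sum_{j=0}^k2^{-d(j+k)/2}\sum_{t\in D_k}\ \sum_{s\in D_j\backslash Q(t)}\rho(t-s).
\end{align*}
For fixed $m$, we have $\sum_kp_k(m)<\infty$ by~\eqref{eq:two}, applied to $\pm Y$, and by Lemma~\ref{lem:quantile}.

We claim that also $\sum_kq_k(m)<\infty$. All lags $z=t-s$ in $q_k(m)$ satisfy $\|z\|_\infty\leq2^{k+1}$. For a given $z$, the proportion of $t\in D_k$ with $t-z\notin Q(t)$ is at most $d\|z\|_\infty2^{m-k}$. We use this for $j\geq k-1$. For $j\leq k-2$ we use that $\|z\|_\infty\geq2^{k-1}$ and that there are at most $2^{d(j+1)}$ choices of $s$. In total,
$$
q_k(m)\leq C(d,m)\sum_{\|z\|_\infty\leq2^{k+1}}2^{-k}\|z\|_\infty\,\rho(z),
$$
which is summable in $k$ by~\eqref{eq:susc}.

Consequently, if $m_k\leq k$ is a nondecreasing sequence tending to infinity slowly enough, then $\eps_k:=4^{-dm_k}$ satisfies
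\begin{equation}\label{eq:slow}
\sum_k\eps_k^{-3}\big(p_k(m_k)+q_k(m_k)\big)<\infty.
\end{equation}
From now on, the \textit{blocks} are the cubes of side $2^{k-m_k}$ tiling $D_k$, $k\geq0$. There are at most $2^d\eps_k^{-1/2}$ of them in $D_k$. We list all blocks in a sequence along which $k$ is nondecreasing, and write $Q'<Q$ for this order.

\textit{Step 2: independence.} For a block $Q\subset D_k$, put $\xi_Q=S(Q)/\beta_k$, and let $\bar\xi_Q$ be the point of $[-3,3]$ nearest to $\xi_Q$. Take variables $\omega_Q$ which are uniform on $[0,1)$ and independent of each other and of $Y$. Put
$$
\eta_Q=\lfloor\bar\xi_Q/\eps_k+\omega_Q\rfloor.
$$
Then $|\eps_k\eta_Q-\bar\xi_Q|\leq\eps_k$, and $\eta_Q$ takes at most $7/\eps_k$ values.

Let $A$ be an event determined by $(\eta_{Q'})_{Q'<Q}$. Given $Y$, the events $A$ and $\{\eta_Q=i\}$ are independent. Their conditional probabilities are functions of $(\xi_{Q'})_{Q'<Q}$ and of $\xi_Q$, respectively, with Lipschitz constant at most $1/\eps_k$ in each variable. By~\eqref{eq:cov},
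$$
|\P[A\cap\{\eta_Q=i\}]-\P[A]\P[\eta_Q=i]|\leq\eps_k^{-2}\sum_{Q'<Q}\Cov(\xi_Q,\xi_{Q'}).
$$
Take the supremum over $A$ and sum over $i$. It follows that the total variation distance $\pi_Q$ between the joint law of $(\eta_{Q'})_{Q'<Q}$ and $\eta_Q$ and the product of their laws satisfies
$$
\sum_{Q\subset D_k}\pi_Q\leq7\eps_k^{-3}q_k(m_k).
$$
For each $Q$, using fresh randomness, couple the conditional law of $\eta_Q$ given $(\eta_{Q'})_{Q'<Q}$ maximally with its unconditional law. This is Berbee's construction~\cite{berbee}. It produces \textit{independent} variables $\eta_Q^*$ such that $\eta_Q^*$ has the law of $\eta_Q$ and $\P[\eta_Q^*\neq\eta_Q]=\pi_Q$.

\textit{Step 3: normality.} Using fresh randomness for each block again, construct $\Gamma_Q^*$ from $\eta_Q^*$ so that $(\eta_Q^*,\Gamma_Q^*)$ has the law of $(\eta_Q,\Gamma(Q))$. The $\Gamma_Q^*$ are independent centered normal variables with variances $|Q|$. Hence there are independent standard normal variables $Z(t)$, $t\in\N^d$, whose sums $S_Z(B)=\sum_{t\in B}Z(t)$ satisfy $S_Z(Q)=\Gamma_Q^*$ for all blocks. For $Q\subset D_k$,
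$$
\P\big[|\eps_k\eta_Q^*-\Gamma_Q^*/\beta_k|>2\eps_k\big]\leq p_k(m_k),\qquad\P[\xi_Q\neq\bar\xi_Q]\leq p_k(m_k).
$$
By~\eqref{eq:slow} and the Borel--Cantelli lemma, almost surely $|S(Q)-S_Z(Q)|\leq3\eps_k\beta_k$ for all large $k$ and all blocks $Q\subset D_k$. Since $\beta_k$ grows geometrically, this gives
\begin{equation}\label{eq:blocks}
\sum_{Q\subset C_{2^{k+1}}}|S(Q)-S_Z(Q)|\leq O(1)+3\cdot2^d\sum_{j\leq k}\eps_j^{1/2}\beta_j=o(\beta_k)\quad\text{a.s.}
\end{equation}

\textit{Step 4: arbitrary boxes.} Fix $m$, and partition the sides of $C_{2^{k+1}}$ into intervals of length $2^{k-m}$. For large $k$, every cell is a union of blocks, apart from the single site $(1,\ldots,1)$. By~(D) and~\eqref{eq:blocks},
\begin{equation}\label{eq:final}
\max_{B\subset C_{2^{k+1}}}|S(B)-S_Z(B)|\leq o(\beta_k)+2d\max_A\big(M^*(A)+M_Z^*(A)\big),
\end{equation}
where $A$ runs over the $d2^{m+1}$ slabs and $M_Z^*$ refers to the field $Z$.

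By Lemma~\ref{lem:max}, $\E M(A)\leq b(|A|)$ for large $k$. Lemma~\ref{lem:dom} then gives
$$
\P[M(A)>4b(|A|)]\leq b(|A|)^{-1}\E\big(S(A)-2b(|A|)\big)^+.
$$
As $k$ varies, the slabs in a given direction are translates of distinct members of one doubling sequence. So these probabilities are summable in $k$ by~\eqref{eq:two}. The same applies to $-Y$ and to $\pm Z$. Since $|A|=2^{d-m-1}2^{dk}$, the Borel--Cantelli lemma and~\eqref{eq:final} yield
$$
\limsup_{k\to\infty}\beta_k^{-1}\max_{B\subset C_{2^{k+1}}}|S(B)-S_Z(B)|\leq16d\cdot2^{(d-m-1)/2}\quad\text{a.s.}
$$
Letting $m\to\infty$ proves~\eqref{eq:strong}. The last assertion of the theorem follows because the sequence $S_Z(C_N)$ has the law of a Brownian motion sampled at the times $N^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:maxid}]
After an increasing transformation of the values, we may assume that $l=0$. By~\cite[Theorems~2.8 and~3.1]{kabluchko_stoev}, we may then take
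\begin{equation}\label{eq:rep}
X(t)=\sup_{u\in\Pi}f_t(u).
\end{equation}
Here $\Pi$ is a Poisson process with $\sigma$--finite intensity $\mu$, the functions $f_t\geq0$ are the translates of $f_0$ under a $\mu$--preserving action of $\Z^d$, and $\mu(f_0>x)<\infty$ for all $x>0$. As in~\cite{ks}, $\tau_a(t)=\mu(f_0>a,f_t>a)$. Call a function of $\Pi$ \textit{increasing} if adding a point never decreases it. Such functions are associated by the Harris--FKG inequality~\cite[Chapter~20]{last_penrose}.

The field $1_{\{X(t)>a\}}$ is associated and has covariances $\P[X(0)\leq a]^2(e^{\tau_a(t)}-1)$. So Theorem~\ref{theo:weak} gives \ref{p:m1}$\Leftrightarrow$\ref{p:m3}. The implication \ref{p:m2}$\Rightarrow$\ref{p:m3} is clear.

Suppose that Condition~\ref{p:m1} holds. Let $G$ be a local functional of $\max(X,a)$, with window $T$ and $0\leq g\leq1$. Put
$$
J(t)=\sum_{s\in T}\#\{u\in\Pi:f_{t+s}(u)>a\}.
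$$
Then $\sum_t\Cov(J(0),J(t))=|T|^2\sum_t\tau_a(t)<\infty$. Adding a point can change $G(t)$ only if it raises $J(t)$ by at least $1$. Thus $J(t)\pm G(t)$ are increasing. (Domination of this kind goes back to~\cite{newman83}.) In particular, $J'=J+G$ and $2J-J'$ are increasing. It follows that for $x,y\geq0$, the field $xJ'+yJ$ is associated and its covariances are at most $(2x+y)^2$ times those of $J$. By Theorem~\ref{theo:weak}, it satisfies the weak invariance principle, and its susceptibility $\sigma^2(x,y)$ is a quadratic form in $(x,y)$.

Let $W_N^{J'}$ and $W_N^{J}$ be the partial sum processes of $J'$ and $J$. Both are tight, and hence so is their difference $W_N^G$. Let $\varphi$ be a finite linear combination of point evaluations, and let $(A',A)$ be a limit point in law of $(\varphi(W_N^{J'}),\varphi(W_N^J))$. Then
$$
\E e^{xA'+yA}=\exp\big(\tfrac12\sigma^2(x,y)\Var\varphi(W)\big),\qquad x,y\geq0.
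$$
As $A'$ and $A$ are normal, both sides are finite and analytic on $\R^2$. So the identity holds also for $(x,y)=(1,-1)$. This identifies the limit of $W_N^G$ as $\sigma(1,-1)W$ and proves Condition~\ref{p:m2}.

Finally, if $g$ is nondecreasing, then $G$ is associated and its covariances are at most those of $J$. Hence Theorem~\ref{theo:strong} applies.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Functionals of max--stable fields}
Let $X$ be a stationary max--stable field with $\P[X(t)\leq y]=e^{-1/y}$, $y>0$. In this case $\tau_a(t)=r(t)/a$, where $2-r(t)$ is the extremal coefficient of the pair $(X(0),X(t))$; see~\cite{ks}. The central limit theorems of~\cite{dombry_eyiminko,koch_etal}, which allow unbounded functionals, assume that $r$ decays polynomially with an exponent larger than $2d$. For bounded functionals we obtain the exact condition.

\begin{theorem}\label{theo:stable}
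Every bounded local functional of $X$ satisfies the weak invariance principle iff $\sum_{t\in\Z^d}r(t)<\infty$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{theo:maxid}. For sufficiency, let $G$ be a local functional with window $T$ and $0\leq g\leq1$. Let $G_a$ be the same functional of $\max(X,a)$, and put $H_a=G-G_a$. We use the representation~\eqref{eq:rep}, and write $\nabla_uF$ for the change in $F$ caused by adding the point $u$ to $\Pi$. Then
$$
|\nabla_uH_a(t)|\leq\Delta_a(t,u):=2\cdot1_{\{\min_{s\in T}X(t+s)<a\}}\sum_{s\in T}1_{\{f_{t+s}(u)>X(t+s)\}}.
$$
Put $v_a=\sum_t\E\int\Delta_a(0,u)\Delta_a(t,u)\mu(du)$. Note that
$$
\mu(f_s>x,f_t>y)\leq r(t-s)(1/x+1/y),\qquad\E[1/X(0)]=1.
$$
Hence $v_\infty\leq8|T|^2\sum_tr(t)<\infty$. By dominated convergence, $v_a\to0$ as $a\downarrow0$.

Let $F$ be one of the variables $S(B)$ and $M(B)$, formed from the field $\pm(H_a-\E H_a)$. Then $|\nabla_uF|\leq\sum_{t\in B}\Delta_a(t,u)$. The Poincar\'e inequality for Poisson processes~\cite[Chapter~18]{last_penrose} gives
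$$
\Var F\leq\E\int(\nabla_uF)^2\mu(du)\leq v_a|B|.
$$
By Lemma~\ref{lem:max}, which does not require association,
$$
\sup_N\E\|W_N^G-W_N^{G_a}\|_\infty^2\leq2(c_d^2+1)v_a.
$$
By Theorem~\ref{theo:maxid}, $W_N^{G_a}$ converges in law to $\sigma_aW$ for some $\sigma_a\geq0$. The last estimate shows that $\sigma_a$ has a limit $\sigma_0$ as $a\downarrow0$, and that $W_N^G$ converges in law to $\sigma_0W$.
\end{proof}

\subsection{Brown--Resnick fields}
Let $X$ be the Brown--Resnick field~\cite{ksdh} built from a centered Gaussian field on $\Z^d$ which has stationary increments, vanishes at the origin, and has variance $\gamma(t)$ at $t$. Its dependence function is $r(t)=2\bar\Phi(\sqrt{\gamma(t)}/2)$, where $\bar\Phi$ is the standard normal tail. Since $\bar\Phi(z)$ is of order $(1+z)^{-1}e^{-z^2/2}$ for $z\geq0$, Theorem~\ref{theo:stable} takes the following form.

\begin{proposition}
Every bounded local functional of $X$ satisfies the weak invariance principle iff
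$$
\sum_{t\in\Z^d}\frac{e^{-\gamma(t)/8}}{\sqrt{1+\gamma(t)}}<\infty.
$$
\end{proposition}

By Theorem~\ref{theo:maxid}, the same condition gives the strong invariance principle for the number of exceedances of any level $a>0$. It holds, for example, if $\liminf_{\|t\|\to\infty}\gamma(t)/\log\|t\|>8d$.

\subsection{The ideal gas}
Let independent standard Brownian particles start from a Poisson process of unit intensity in $\R^D$. For $t\in\Z$, let $X(t)$ be the distance between the origin and the closest particle at time $t$. Then $-X$ is max--i.d., and $X$ was shown to be mixing for all $D$ in~\cite{ks}. The fluctuations, in contrast, depend on the dimension.

\begin{proposition}
Let $a>0$. If $D\geq3$, then the process $1_{\{X(t)<a\}}$ satisfies the weak and the strong invariance principle. If $D\leq2$, then its centered partial sums, divided by $\sqrt N$, are not tight.
\end{proposition}
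\begin{proof}
By the computation in~\cite[Section~3.3]{ks}, the dependence function of $-X$ at the level $-a$ equals
$$
\int_{\|x\|_2<a}\int_{\|y\|_2<a}(2\pi|t|)^{-D/2}e^{-\|x-y\|_2^2/(2|t|)}\,dy\,dx,\qquad t\neq0.
$$
As $|t|\to\infty$, this is asymptotic to a positive multiple of $|t|^{-D/2}$. So it is summable iff $D\geq3$, and the claim follows from Theorem~\ref{theo:maxid}.
\end{proof}

\end{document}
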